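\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SYT}{SYT}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{On the sizes of symmetric sets of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $S\subseteq S_n$ is called symmetric when the quasisymmetric function $\sum_{w\in S}F_{n,\Des(w)}$ is symmetric. Answering a question of Marmor, Le determined for $n\ge 52$ which integers are sizes of symmetric sets containing no monotone permutation. We give a short proof of this classification. Its main step is an identity in a quotient of the ring of symmetric functions, which takes the place of the case analysis in the original proof. The same argument extends the classification to $n\ge 30$.
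\end{abstract}

\maketitle

\section{Introduction}

The descent sets of the members of a set $S\subseteq S_n$ are recorded by the generating function
\[
Q(S):=\sum_{w\in S}F_{n,\Des(w)},
\]
in which $F_{n,D}$ denotes the fundamental quasisymmetric function of Gessel \cite{G}. The set $S$ is called \emph{symmetric} when $Q(S)$ is a symmetric function. Knuth classes and conjugacy classes are the classical examples \cite{G,GR}.

Adding or removing the \emph{monotone elements} $12\cdots n$ and $n\cdots21$ has no effect on symmetry, so they are usually left out. Marmor \cite{M} proved that for $n\ge5$ a nonempty symmetric set without them has at least $n-1$ members, and asked which sizes occur. Taking the set difference from the set of all nonmonotone permutations reduces the question to sizes at most $(n!-2)/2$. Le \cite{L} answered it for $n\ge52$ with the next two theorems.

\begin{thm}[{\cite[Theorem 1.1]{L}}]\label{thm:large}
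Let $n\ge4$. Every integer $p$ with $(n-1)(n-3)\le p\le (n!-2)/2$ is the size of a symmetric subset of $S_n$ without monotone elements.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{L}}]\label{thm:small}
Let $n\ge52$. An integer $p<(n-1)(n-3)$ is the size of a symmetric subset of $S_n$ without monotone elements precisely when it has one of the following mutually exclusive forms:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $p=qn-r$, where $0\le r\le q<n-3$;
\item $p=\frac{n(n-3)}2+c(n-1)$, where $c\ge0$ and $n$ is even;
\item $p=\binom{n-1}2+cn$, where $c\ge0$ and $n$ is odd.
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof of both. Throughout, we put
\[
N:=\frac{n(n-3)}2=\binom{n-1}2-1,
\]
and we let $\Gamma_n$ be the set of nonnegative integer combinations of $n-1$, $n$, $N$ and $N+1$. Thus $\Gamma_n$ consists of the numbers
\begin{equation}\label{eq:gamma}
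a(n-1)+tN+z\qquad\text{with integers } a,t\ge0 \text{ and } 0\le z\le a+t.
\end{equation}
Theorems \ref{thm:large} and \ref{thm:small} follow by a little arithmetic from the statement below.

\begin{thm}\label{thm:main}
Let $0\le p\le(n!-2)/2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n\ge4$ and $p\in\Gamma_n$, then $S_n$ has a symmetric subset of size $p$ without monotone elements.
\item If $n\ge52$ and $S_n$ has such a subset, then $p\in\Gamma_n$.
\end{enumerate}
\end{thm}

Le's proof of necessity passes to harmonic set systems and splits a small symmetric set into a part with few descents and a part with few ascents. The size of each part is then found from eleven relations among seven intersection numbers, by an analysis with seven cases. Our main point is that this analysis can be replaced by the single identity
\[
1=h_n\,\frac{(1+2X+Y)^n}{(1+X)^{n+1}}.
\]
It holds in a quotient ring in which the complete symmetric functions $h_j$ eventually form a geometric progression. The left side counts all members of the set, and each term $h_nX^iY^j$ on the right counts the members with one particular descent set. Set systems are not needed. For existence, one three-parameter family of symmetric functions supplies all the small sizes, and a greedy argument supplies the rest.

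Several ideas below are taken from earlier work. The splitting into two parts, the binomial estimate behind the number $52$, and the greedy use of Knuth classes, whose sizes are compared by moving one box, are all due to Le \cite[Section 4]{L}. The four generators of $\Gamma_n$ also appear there. Our three-parameter family extends Marmor's example $s_{(n-1,1)}+s_{(n-2,1,1)}-s_{(n-2,2)}$ \cite[Section 5]{M}. Counting descent sets by pairing with ribbon Schur functions goes back to \cite{G,GR}. We assume no result of \cite{L} or \cite{M}, only textbook facts from \cite{S}. Le's separate theorems on the structure of sets of size at most $n-1$ and on pattern avoidance are not treated here.

Section \ref{sec:background} fixes notation and recalls the standard facts. Section \ref{sec:low} proves the identity and applies it to sets with few descents. Section \ref{sec:sizes} proves the three theorems above, and Section \ref{sec:thirty} lowers $52$ to $30$.

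\section{Background and preliminaries}\label{sec:background}

\subsection{Permutations and compositions}

Write $[n]:=\{1,\dots,n\}$. A position $i\in[n-1]$ is a \emph{descent} of $w\in S_n$ if $w(i)>w(i+1)$, and an \emph{ascent} otherwise. The set of descents is $\Des(w)$. The complement $w^c(i):=n+1-w(i)$ exchanges ascents and descents, and we put $S^c:=\{w^c\mid w\in S\}$. Distinct positions are \emph{nonconsecutive} if no two differ by $1$, that is, if the corresponding pairs $\{i,i+1\}$ are disjoint. Any $2d-1$ positions include $d$ nonconsecutive ones: take every second one.

A composition $\alpha\vDash n$ with $\ell=\ell(\alpha)$ parts cuts $[n]$ into successive intervals of sizes $\alpha_1,\dots,\alpha_\ell$, called its \emph{blocks}. The set of cuts is
\[
D(\alpha):=\{\alpha_1,\ \alpha_1+\alpha_2,\ \dots,\ \alpha_1+\dots+\alpha_{\ell-1}\}.
\]
We define the \emph{weight} of $\alpha$ to be $\sum_i\lfloor\alpha_i/2\rfloor$. If $\alpha$ has weight $d$, its blocks contain $d$ disjoint pairs $\{i,i+1\}$. So a permutation that decreases on every block has $d$ nonconsecutive descents, and one that increases on every block has $d$ nonconsecutive ascents.

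\subsection{Symmetric functions and symmetric sets}

For $D\subseteq[n-1]$, the function $F_D=F_{n,D}$ is the sum of $x_{i_1}\cdots x_{i_n}$ over all $i_1\le\dots\le i_n$ such that $i_j<i_{j+1}$ for $j\in D$. Hence the coefficient of $x_1^{\alpha_1}\cdots x_\ell^{\alpha_\ell}$ in $Q(S)$ is
\[
c_S(\alpha):=\#\{w\in S\mid \Des(w)\subseteq D(\alpha)\},
\]
the number of $w\in S$ that increase on every block of $\alpha$. It follows that $S$ is symmetric if and only if $c_S(\alpha)$ never depends on the order of the parts of $\alpha$. Since $Q$ is additive, symmetry is preserved by disjoint unions and by the removal of a symmetric subset.

Let $\Sym$ be the ring of symmetric functions over $\Z$, and $\Sym_n$ its part of degree $n$. It is a polynomial ring in the elementary functions $e_1,e_2,\dots$, and also in the complete functions $h_1,h_2,\dots$. We write $e_\alpha=\prod_i e_{\alpha_i}$ and $h_\alpha=\prod_i h_{\alpha_i}$. The series $\sum_k h_kt^k$ and $\sum_k e_k(-t)^k$ are reciprocal \cite[Section 7.6]{S}, so
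\begin{equation}\label{eq:eh}
e_k=\sum_{\beta\vDash k}(-1)^{k-\ell(\beta)}h_\beta,\qquad
h_k=\sum_{\beta\vDash k}(-1)^{k-\ell(\beta)}e_\beta.
\end{equation}
In particular, $e_1=h_1$ and $e_2+h_2=h_1^2$. The two Jacobi--Trudi formulas \cite[Section 7.16]{S} for the Schur function $s_{(j,j)}$ give
\begin{equation}\label{eq:jt}
h_j^2-h_{j-1}h_{j+1}=\det\,(e_{2-a+b})_{1\le a,b\le j},
\end{equation}
where $e_0=1$ and $e_k=0$ for $k<0$. The \emph{ribbon Schur function} of $\alpha\vDash n$ is
\begin{equation}\label{eq:ribbon}
r_\alpha:=\sum_{\beta\vDash n,\ D(\beta)\subseteq D(\alpha)}(-1)^{\ell(\alpha)-\ell(\beta)}h_\beta.
\end{equation}

\begin{defn}
For a symmetric set $S\subseteq S_n$, let $\varphi_S\colon\Sym_n\to\Z$ be the linear map with $\varphi_S(h_\alpha)=c_S(\alpha)$ for all $\alpha\vDash n$. In particular, $\varphi_S(h_1^n)=|S|$.
\end{defn}

\begin{lm}\label{lm:count}
Let $S\subseteq S_n$ be symmetric and let $\alpha\vDash n$.
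\begin{enumerate}[label=\textup{(\alph*)}]
\item The number of $w\in S$ with $\Des(w)=D(\alpha)$ is $\varphi_S(r_\alpha)$.
\item Mark each block of $\alpha$ as increasing or decreasing, and put $g_i=h_{\alpha_i}$ or $g_i=e_{\alpha_i}$ accordingly. The number of $w\in S$ that behave as marked on every block is $\varphi_S(g_1\cdots g_\ell)$.
\item The set $S^c$ is symmetric.
\end{enumerate}
\end{lm}

\begin{proof}
Part (a) is inclusion--exclusion. For (b), let $I$ be the set of $i$ such that $i$ and $i+1$ lie in the same decreasing block. We are counting the $w\in S$ with $I\subseteq\Des(w)\subseteq D(\alpha)\cup I$, and their number is
\[
\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,\#\{w\in S\mid\Des(w)\subseteq D(\alpha)\cup J\}.
\]
Choosing $J$ amounts to choosing a composition of each decreasing block, so this sum is $\varphi_S(g_1\cdots g_\ell)$ by \eqref{eq:eh}. Finally, (b) gives $c_{S^c}(\alpha)=\varphi_S(e_\alpha)$, which proves (c).
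\end{proof}

\subsection{Knuth classes}

For a partition $\lambda$ of $n$, let $f^\lambda$ be the size of the set $\SYT(\lambda)$ of standard Young tableaux of shape $\lambda$. A descent of such a tableau is an entry $i$ lying in a higher row than $i+1$. The Robinson--Schensted correspondence partitions $S_n$ into \emph{Knuth classes}, with $f^\lambda$ classes of each shape $\lambda$. A class $K$ of shape $\lambda$ has $f^\lambda$ members and satisfies
\[
Q(K)=\sum_{T\in\SYT(\lambda)}F_{\Des(T)}=s_\lambda,
\]
so it is symmetric \cite[Theorem 7.19.7 and Lemma 7.23.1]{S}. The monotone elements form the classes of shapes $(n)$ and $(1^n)$. For $n\ge4$, listing tableaux by their entries below the first row gives
\begin{equation}\label{eq:three}
\begin{gathered}
s_{(n-1,1)}=\sum_iF_{\{i\}},\qquad s_{(n-2,1,1)}=\sum_{i<j}F_{\{i,j\}},\\
s_{(n-2,2)}=\sum_{1<i<n-1}F_{\{i\}}+\sum_{i+1<j}F_{\{i,j\}},
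\end{gathered}
\end{equation}
with all indices in $[n-1]$. Thus $f^{(n-1,1)}=n-1$, $f^{(n-2,1,1)}=N+1$ and $f^{(n-2,2)}=N$.

\section{Symmetric sets with few descents}\label{sec:low}

\begin{defn}
A permutation is \emph{low} if it has no three nonconsecutive descents, and \emph{high} if it has no three nonconsecutive ascents.
\end{defn}

This section proves the following proposition, which is the heart of the classification.

\begin{prop}\label{prop:low}
Let $n\ge14$, and let $L\subseteq S_n$ be a symmetric set of low permutations that does not contain $12\cdots n$. Then $|L|\in\Gamma_n$.
\end{prop}

By Lemma \ref{lm:count}(b), the map $\varphi_L$ vanishes on $e_\alpha$ whenever $\alpha$ has weight at least $3$. We therefore work in the ring
\[
R:=\Z[e_2,e_3,\dots]\big/(\text{monomials of weight at least }3),
\]
where $e_k$ has weight $\lfloor k/2\rfloor$. We map $\Sym$ to $R$ by setting $e_1=1$, and use the same symbol for a symmetric function and its image. The ideal $\mm:=(e_2,e_3,\dots)$ of $R$ satisfies $\mm^3=0$, so $1+\mm$ is a multiplicative group.

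\begin{lm}\label{lm:geometric}
There are $\gamma,\rho\in1+\mm$ such that $h_j=\gamma\rho^j$ in $R$ for all $j\ge4$.
\end{lm}

\begin{proof}
By \eqref{eq:eh}, every $h_j$ lies in $1+\mm$. Each nonzero term of the determinant \eqref{eq:jt} has the form $\pm e_{k_1}\cdots e_{k_j}$ with $\sum_i k_i=2j$, so its weight is at least $\sum_i(k_i-1)/2=j/2$. For $j\ge5$ the determinant is therefore zero in $R$, and $h_{j+1}/h_j=h_j/h_{j-1}$. Take $\rho=h_5/h_4$ and $\gamma=h_4/\rho^4$.
\end{proof}

Define two elements of $\mm$ by
\[
X:=\gamma-1,\qquad Y:=\gamma\rho^{-1}-2\gamma+1.
\]
Then $\gamma=1+X$ and $\rho^{-1}=(1+2X+Y)/(1+X)$. For $n\ge5$ we have $h_1^n=1=h_n\gamma^{-1}\rho^{-n}$ and $r_{(1,n-1)}=h_{n-1}-h_n=h_n(\rho^{-1}-1)$ in $R$. In other words,
\begin{equation}\label{eq:key}
h_1^n=h_n\,\frac{(1+2X+Y)^n}{(1+X)^{n+1}},\qquad\qquad r_{(1,n-1)}=h_n\,\frac{X+Y}{1+X}.
\end{equation}
We next recognize the terms $h_nX^iY^j$ as ribbon Schur functions.

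\begin{defn}
Call a part of a composition \emph{long} if it is at least $4$. A composition has \emph{type $(i,j)$} if it is obtained from a sequence of $i+j+1$ long parts by inserting a single part $1$ into $j$ of the $i+j$ gaps between them.
\end{defn}

For example, $(n)$ has type $(0,0)$, and $(4,1,5,4)$ has type $(1,1)$.

\begin{lm}\label{lm:type}
If $\alpha\vDash n$ has type $(i,j)$, then $r_\alpha=h_nX^iY^j$ in $R$.
\end{lm}

\begin{proof}
Every part of a composition $\beta$ in the sum \eqref{eq:ribbon} is long or equal to $1$. If $\beta$ has $s+1$ long parts and $v$ parts equal to $1$, then Lemma \ref{lm:geometric} gives
\[
h_\beta=\gamma^{s+1}\rho^{n-v}=h_n\gamma^s\rho^{-v}.
\]
We obtain $\beta$ by deciding, independently in each gap of $\alpha$, which cuts to keep, and each dropped cut contributes a sign $-1$. So $r_\alpha/h_n$ is a product with one factor for each gap.

An empty gap has one cut. Keeping it contributes $\gamma$ and dropping it contributes $-1$, for a total of $X$. A gap containing a $1$ has two cuts. Keeping both contributes $\gamma\rho^{-1}$, each of the two ways of keeping one contributes $-\gamma$, and dropping both contributes $1$, for a total of $Y$.
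\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Consider the basis of $\Sym_n$ formed by the $e_\lambda$, where $\lambda$ is a partition of $n$. Its members of weight at least $3$ vanish both in $R$ and under $\varphi_L$. The others map to distinct members of the monomial basis of $R$. Hence there is a linear map $\psi\colon R\to\Z$ with $\psi(g)=\varphi_L(g)$ for all $g\in\Sym_n$.

For $i+j\le2$, put $u_{ij}:=\psi(h_nX^iY^j)$. Since $n\ge14$, there is a composition of $n$ of type $(i,j)$. By Lemmas \ref{lm:type} and \ref{lm:count}(a), the integer $u_{ij}$ counts the members of $L$ with a certain descent set, so $u_{ij}\ge0$. Also $u_{00}=0$, because $12\cdots n\notin L$.

As $\mm^3=0$, the first fraction in \eqref{eq:key} equals
\begin{multline*}
\Bigl(1+n(2X+Y)+\tbinom n2(2X+Y)^2\Bigr)\Bigl(1-(n+1)X+\tbinom{n+2}2X^2\Bigr)\\
=1+(n-1)X+nY+(N-n+1)X^2+2NXY+(N+n)Y^2,
\end{multline*}
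and the second equals $X+Y-X^2-XY$. Apply $\psi$ to \eqref{eq:key}. Since $\varphi_L(r_{(1,n-1)})\ge0$ by Lemma \ref{lm:count}(a), we obtain
\begin{align}
|L|&=(n-1)u_{10}+nu_{01}+(N-n+1)u_{20}+2Nu_{11}+(N+n)u_{02},\label{eq:size}\\
0&\le u_{10}+u_{01}-u_{20}-u_{11}.\label{eq:ineq}
\end{align}
By \eqref{eq:ineq}, each of the $u_{20}$ summands $N-n+1$ in \eqref{eq:size} can be paired with its own summand $n-1$ or $n$. Each pair adds up to $N$ or $N+1$, and all the remaining summands lie in $\Gamma_n$.
\end{proof}

\section{The classification of sizes}\label{sec:sizes}

We begin with the constructions. Let $V\subseteq S_n$ be the union of all Knuth classes of shapes $(n-1,1)$ and $(n-2,1,1)$.

\begin{lm}\label{lm:family}
Let $n\ge4$, $a,t\ge0$ and $0\le z\le a+t\le n-1$. Then $V$ has a symmetric subset of size $a(n-1)+tN+z$.
\end{lm}

\begin{proof}
Consider the symmetric function
\[
g:=a\,s_{(n-1,1)}+(t-z)\,s_{(n-2,2)}+z\,s_{(n-2,1,1)}.
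\]
By \eqref{eq:three}, it involves only those $F_D$ with $|D|\in\{1,2\}$, and each of their coefficients is one of $a$, $a+t-z$, $z$ and $t$. These numbers all lie between $0$ and $n-1$. Again by \eqref{eq:three}, each such $D$ is the descent set of at least $n-1$ members of $V$, as $N+1\ge n-1$. So some $S\subseteq V$ has $Q(S)=g$, and its size is $a(n-1)+(t-z)N+z(N+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
First let $p<(n-1)(n-2)$, and write $p$ in the form \eqref{eq:gamma}. Since $N\ge n-2$, we have $(a+t)(n-2)\le p$. Thus $a+t<n-1$, and Lemma \ref{lm:family} applies.

Next let $(n-1)(n-2)\le p\le M$, where $M:=2(n-1)^2+n-2$. Write $p=q(n-1)+z$ with $0\le z\le n-2\le q\le2(n-1)$. Apply Lemma \ref{lm:family} with $a=\min(q,n-1)$ and $t=0$, and add $q-a$ of the $n-1$ Knuth classes of shape $(2,1^{n-2})$. These have size $n-1$ and are disjoint from $V$ when $n\ge5$. When $n=4$ we have $p\le11$, so $q=a$ and nothing is added. This finishes the case $n=4$.

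For $n\ge5$ we have now realized an interval of $n^2-1$ consecutive sizes ending at $M$. Call a shape \emph{free} if it has at most $n-3$ columns and at most $n-2$ rows. No permutation of free shape has been used so far. We make the Knuth classes of free shape available one at a time, taking shapes with more rows first. If the size of a new class $K$ is at most the number of integers in the current interval, then the option of adding $K$ extends the interval by $|K|$.

We check that this condition holds at each step. Let $K$ have shape $\lambda$. Remove the bottom box of the last column of $\lambda$ to get $\nu$, and add a box in a new row of $\nu$ to get $\mu$. A standard tableau of shape $\lambda$ is determined by its entry in the removed box and the relative order of its other entries. A standard tableau of shape $\nu$ extends to one of shape $\mu$. Hence
\[
|K|=f^\lambda\le nf^\nu\le nf^\mu.
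\]
The shape $\mu$ has one more row than $\lambda$ and at most $n-3$ columns. If $f^\mu\le n-1$, then $|K|\le n^2-1$, which suffices. Otherwise $\mu$ is neither $(1^n)$ nor $(2,1^{n-2})$, so it is free. Its classes have then already extended the interval by $(f^\mu)^2\ge nf^\mu\ge|K|$, which also suffices.

The interval therefore reaches $M+B$, where $B$ is the number of permutations of free shape. If $n=5$, then $M+B=35+25>(5!-2)/2$. If $n\ge6$, the conjugates of $(n-2,2)$ and $(n-2,1,1)$ are free, so $B\ge N^2+(N+1)^2$ and
\[
n!-2=B+2(n-1)^2+N^2+(N+1)^2\le2(M+B).\qedhere
\]
\end{proof}

We turn to necessity. The next lemma is Le's splitting \cite[Section 4]{L}, which has a short proof in terms of $\varphi_S$.

\begin{lm}\label{lm:split}
Let $n\ge52$, and let $S\subseteq S_n$ be symmetric with $|S|<(n-1)(n-3)$. Then $S$ is the disjoint union of a symmetric set $L$ of low permutations and a symmetric set $H$ of high permutations.
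\end{lm}

\begin{proof}
Put $k:=\lfloor n/2\rfloor\ge26$, so that $\binom k3\ge4k(k-1)\ge(n-1)(n-3)>|S|$. By Lemma \ref{lm:count}(b), the numbers $b_j:=\varphi_S(e_2^jh_2^{k-j}h_1^{n-2k})$ are nonnegative integers. From $h_1^2=e_2+h_2$ we get
\[
|S|=\sum_{j=0}^k\binom kj b_j,\qquad
\varphi_S(e_2^3h_2^3h_1^{n-12})=\sum_{j=3}^{k-3}\binom{k-6}{j-3}b_j.
\]
The first equation forces $b_j=0$ for $3\le j\le k-3$, so the second sum is zero. By Lemma \ref{lm:count}(b), no member of $S$ has three descents and three ascents at six nonconsecutive positions.

Suppose that $w\in S$ has at least $11$ ascents. If it had three nonconsecutive descents, then at least five ascents would be adjacent to none of them, and three of these five would be nonconsecutive. This has just been excluded, so $w$ is low. In the same way, a member of $S$ with at least $11$ descents is high. Thus $S=L\cup H$, where $L$ and $H$ consist of the low and the high members of $S$. The union is disjoint, since a low permutation has at most four descents and a high one has at most four ascents.

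It remains to show that $H$ is symmetric, since then $L=S\setminus H$ is too. Let $\alpha\vDash n$. If $\alpha$ has weight at least $3$, then $c_H(\alpha)=0$. Otherwise $\alpha$ has at most two parts greater than $1$, with sum at most $6$. Its singleton blocks then form at most three intervals of total length at least $n-6$. These contain at least $(n-9)/2$ disjoint pairs $\{i,i+1\}$, of which we fix five. A member of $S$ is high if and only if it decreases on at least three of the five pairs. Lemma \ref{lm:count}(b) now gives
\[
c_H(\alpha)=\varphi_S\Biggl(\frac{h_\alpha}{h_1^{10}}\sum_{j=3}^5\binom5j e_2^jh_2^{5-j}\Biggr).
\]
In both cases, $c_H(\alpha)$ does not depend on the order of the parts of $\alpha$.
\end{proof}

Only arithmetic remains.

\begin{lm}\label{lm:arith}
Let $n\ge4$. Every integer $p\ge(n-1)(n-3)$ lies in $\Gamma_n$. An integer $p<(n-1)(n-3)$ lies in $\Gamma_n$ if and only if it has one of the forms \textup{(1)--(3)} of Theorem \ref{thm:small}, and these forms are mutually exclusive.
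\end{lm}

\begin{proof}
If $p\ge(n-1)(n-3)$, write $p=a(n-1)+z$ with $a\ge n-3$ and $0\le z\le n-2$. Either $z\le a$, or $(a,z)=(n-3,n-2)$ and $p=N+(N+1)$. In both cases $p\in\Gamma_n$.

Numbers of the forms (1)--(3) clearly lie in $\Gamma_n$. Conversely, let $p<(n-1)(n-3)$ be written as in \eqref{eq:gamma}. Then $t\le1$, as $2N>p$. An expression with $t=0$ gives (1), with $q=a$ and $r=a-z$. If $t=1$, then
\[
p=\begin{cases}
\bigl(a+\frac{n-2}2\bigr)(n-1)+(z-1)&\text{for $n$ even},\\[2pt]
\bigl(a+\frac{n-3}2\bigr)(n-1)+\bigl(z+\frac{n-3}2\bigr)&\text{for $n$ odd}.
\end{cases}
\]
This is an expression \eqref{eq:gamma} with $t=0$, unless $n$ is even and $z=0$, or $n$ is odd and $z=a+1$. These two exceptions are (2) and (3). Finally, (2) implies $p\equiv-1\pmod{n-1}$ and (3) implies $p\equiv1\pmod n$. Neither congruence can hold in (1), where $q-r$ and $r$ lie between $0$ and $n-4$.
\end{proof}

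\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
Let $S$ be a symmetric set of size $p$ without monotone elements. By Lemma \ref{lm:arith}, we may assume that $p<(n-1)(n-3)$. Write $S=L\sqcup H$ as in Lemma \ref{lm:split}. Proposition \ref{prop:low} applies to $L$ and, by Lemma \ref{lm:count}(c), to $H^c$. Hence $p=|L|+|H^c|\in\Gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:large} and \ref{thm:small}]
Combine Theorem \ref{thm:main} with Lemma \ref{lm:arith}.
\end{proof}

\section{Smaller values of $n$}\label{sec:thirty}

The proof of the classification is complete. We add that carrying the expansion of \eqref{eq:key} one order further improves its range.

\begin{prop}
Theorems \ref{thm:small} and \ref{thm:main}\textup{(b)} hold for all $n\ge30$.
\end{prop}

\begin{proof}
Redefine low and high with ``four'' in place of ``three''. We first go through the proof of Lemma \ref{lm:split}. Now $k\ge15$, so $\binom k4\ge4k(k-1)>|S|$, and hence $\varphi_S(e_2^4h_2^4h_1^{n-16})=0$. Each $w\in S$ has at least $15$ ascents or at least $15$ descents. In the first case, any four descents leave at least seven ascents adjacent to none of them, and four of these are nonconsecutive. So $w$ is low, and in the second case it is likewise high. It cannot be both, as $n-1>12$. The singleton blocks of a composition of weight at most $3$ form at most four intervals of total length at least $n-9$, which contain at least $(n-13)/2\ge7$ disjoint pairs. A member of $S$ is high if and only if it decreases on at least four of seven such pairs. Thus $H$ and $L$ are symmetric, as before.

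In Section \ref{sec:low}, define $R$ by killing the monomials of weight at least $4$, so that $\mm^4=0$. The determinant \eqref{eq:jt} now vanishes for $j\ge7$. So Lemma \ref{lm:geometric} holds for $j\ge6$, and Lemma \ref{lm:type} holds if ``long'' means at least $6$. The identities \eqref{eq:key} are unchanged. Since $n\ge27$, all types $(i,j)$ with $i+j\le3$ occur, and the corresponding $u_{ij}$ are nonnegative integers. From
\[
\frac{(1+2X+Y)^n}{(1+X)^{n+1}}=\sum_{d\ge0}\binom nd\frac{(X+Y)^d}{(1+X)^{d+1}}
\]
we find that the right side of \eqref{eq:size} gains the terms
\[
\Bigl(\frac{n(n-1)(n-11)}6+3n-1\Bigr)u_{30}+\frac{n(n-2)(n-7)}2\,u_{21}+(n-5)\binom n2u_{12}+\binom n3u_{03}.
\]
For $n\ge30$ these four coefficients exceed $n^2$, while $|L|<n^2$ and all other terms of \eqref{eq:size} are nonnegative. Hence $u_{ij}=0$ whenever $i+j=3$. So \eqref{eq:size} and \eqref{eq:ineq} hold as written, and $|L|\in\Gamma_n$. The same applies to $H^c$, and we conclude as in Section \ref{sec:sizes}.
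\end{proof}

\begin{rmk}
Some lower bound on $n$ is necessary. A Knuth class of shape $(5,5)$ has $42$ members, and $42$ is not a nonnegative integer combination of $9$, $10$, $35$ and $36$.
\end{rmk}

\end{document}
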